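\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oQ}{\overline{\mathcal{Q}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
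\newtheorem{exa}[thm]{Example}

\title{Frobenius liftings on compactified moduli of Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct canonical liftings modulo $p^2$ for families of singular ordinary log Calabi--Yau pairs. They extend the modular Frobenius lifting of Achinger and Zdanowicz to the boundary of the moduli space, which answers a question of those authors. For pairs with maximal boundary, in any dimension, the entire stable pair compactification admits a Frobenius lifting for all large $p$. We deduce a partial result towards the unirationality conjecture of Hacking, Keel, and Yu.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Serre--Tate theory equips the deformation space of an ordinary abelian variety with a canonical lifting of Frobenius. For elliptic curves, the lifting extends over the cusp of the modular curve, where it sends the Tate parameter $q$ to $q^p$. One would like a similar picture for Calabi--Yau (CY) varieties and their degenerations.
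\medskip

Achinger and Zdanowicz \cite{AZ21} obtained the interior part of this picture modulo $p^2$. They used Frobenius splittings to lift families of smooth ordinary CY varieties, and in this way lifted Frobenius on the moduli space. They asked whether the construction has a logarithmic variant that extends the Frobenius lifting to some part of the boundary of the moduli space \cite[Section 1.6, item 7]{AZ21}. The difficulty is that the fibers over the boundary are singular and usually reducible.
\medskip

The question is of particular interest for log CY pairs with maximal boundary. Hacking, Keel, and Yu \cite{HKY} conjecture that the moduli spaces of such pairs are unirational, and that their stable pair compactifications have finite toric covers. Among projective varieties, a lifting of Frobenius is a strong toric-like property \cite{BTLM97,AWZ21}. It is therefore natural to look for one on the whole compactification.
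\medskip

In this paper, we answer the question of Achinger and Zdanowicz affirmatively, and we show that for pairs with maximal boundary the lifting extends over \emph{all} of the boundary. We do not prove the Hacking--Keel--Yu conjecture. Section \ref{ss:HKY} states what we obtain in that direction and what is missing.

\subsection{Main results}

\subsubsection{Families}
Our CY pairs $(X,E)$ are Cohen--Macaulay, with $\cO_X(-E)\cong\omega_X$. They may be reducible, and $E$ may be empty. In characteristic $p$, a pair of dimension $n$ is \emph{ordinary} if Frobenius acts nontrivially on $H^n(X,\cO_X(-E))$; see Section \ref{ss:pairs}. For a scheme $X$ over an $\bF_p$-scheme $S$, we write $X'$ for its pullback by the Frobenius of $S$.

\begin{thm}\label{t:family}
Let $\wt S$ be a locally Noetherian $\bZ/p^2$-scheme with reduction $S$ modulo $p$, and let $(X,E)\to S$ be an ordinary family of CY pairs. Then $(X',E')$ has a canonical flat lifting $(\wt X,\wt E)\to\wt S$ with the following properties.
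\begin{enumerate}
\item Its formation commutes with isomorphisms and with base change in $\wt S$.
\item Every line bundle and every relative effective Cartier divisor on $X$ determines a lifting to $\wt X$ of its pullback to $X'$, compatibly with tensor products and sums.
\item Let $N\to M$ be a map of finitely generated monoids with $\bZ[M]$ flat over $\bZ[N]$, and let $\beta:N\to\Gamma(\cO_{\wt S})$ be multiplicative. If $V\to X$ is \'etale and $V$ is smooth over $S\times_{\beta,\bZ[N]}\Spec\bZ[M]$, then the \'etale $\wt X$-scheme lifting $V'$ is smooth over $\wt S\times_{\beta^p,\bZ[N]}\Spec\bZ[M]$.
\end{enumerate}
\end{thm}

Statement (3) is the logarithmic compatibility. For instance, a local equation $x_1\cdots x_r=t$ lifts to $x_1\cdots x_r=t^p$.

\begin{cor}\label{c:stack}
The stack over $\bZ/p^2$ of ordinary CY pairs $(X,E)$ with $H^1(X,\cO_X)=0$, equipped with an ample line bundle or an ample effective Cartier divisor, carries a canonical lifting of Frobenius.
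\end{cor}

Several cases of Theorem \ref{t:family} were known. Smooth families with $E=\emptyset$ are treated in \cite{AZ21}, and the passage from canonical liftings to a Frobenius lifting on moduli is taken from there. Over a perfect field, Bhatt showed that singular Frobenius split schemes lift modulo $p^2$. Zdanowicz \cite{Zda18} made the lifting explicit, and its functoriality is discussed in \cite{AWZ21}. Liftings over a logarithmic point are studied in \cite{NY21}, and liftings of slc surfaces in \cite{BP25}. To reach the boundary of moduli, we need singular fibers over a base that may itself be singular.

\subsubsection{Maximal boundary}
Following \cite{HKY}, consider triples $(X,E,\Theta)$ in which $X$ is a smooth projective variety, $E\in|-K_X|$ is an snc divisor with a $0$-stratum, and $\Theta$ is an ample effective divisor containing no $0$-stratum. Fix a connected component $\cQ_\bQ$ of the stack of these triples over $\bQ$.

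Let $\oQ_\bQ$ be its compactification by stable pairs $(X,E+\varepsilon\Theta)$, with the reduced structure described in Section \ref{ss:compact}. Let $\nu:\cN\to\oQ$ be the normalization, and let $\Delta\subset\cN$ be the sum of the prime divisors over whose generic points $X$ is not normal. We spread these objects out over $\bZ[1/N]$ for a sufficiently divisible $N$.

\begin{thm}\label{t:compact}
For all sufficiently large primes $p$, the following hold.
\begin{enumerate}
\item Every pair parametrized by $\oQ_{\bF_p}$ is ordinary.
\item Canonical liftings define a lifting of Frobenius $\Phi:\oQ_{\bZ/p^2}\to\oQ_{\bZ/p^2}$.
\item The induced rational self-map of $\cN_{\bZ/p^2}$ is regular at the generic points of $\Delta_{\bF_p}$, and $\Phi^*\Delta=p\Delta$ there.
\end{enumerate}
\end{thm}

The theorem makes no assumption on the dimension of $X$, on the existence of a toric model, or on the singularities of $\oQ$. In particular, (3) holds even when $\oQ$ is not normal along the image of $\Delta$.

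\subsection{Sketch of proof}
To lift a flat algebra, one has to lift its equations together with all relations among them. If $f$ is an equation, then the $p$-th power of a lift of $f$ does not depend on the lift. A relative Frobenius splitting turns this $p$-th power into a lift $\tau(f)$ of the Frobenius twist of $f$. The map $\tau$ is multiplicative, and it is additive on the ideal of equations. Hence every relation lifts. Multiplicativity also lifts divisors and monomial charts.
\medskip

For Theorem \ref{t:compact}, we compute the Hasse invariant by taking the residue of the volume form at a $0$-stratum. Adjunction shows that this residue has no zeros or poles on the boundary of moduli, so all the limits are ordinary. We then obtain (3) by comparing the canonical lifting with pullbacks of the universal family at a node of the fiber.

\subsection{Relation to the Hacking--Keel--Yu conjecture}\label{ss:HKY}
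The conjecture is proved for certain del Pezzo pairs in \cite{HKY}, and for surfaces in \cite{AAB24}. Theorem \ref{t:compact} has the following consequence in characteristic zero and in every dimension.

Let $\cN_0$ be a component of $\cN_\bC$, of dimension $d>0$. Fix an ample divisor $H$ on its coarse space, and write $\deg$ for the intersection number with $H^{d-1}$. Let
\[
\Xi:=\sum_{\Gamma\not\subset\Delta}\operatorname{length}_\Gamma(\Omega_{\cN/\oQ})\,\Gamma
\]
be the ramification divisor of $\nu$ on $\cN_0$ away from $\Delta$. Outside a closed subset of codimension two, define a vector bundle $\cF$ on $\cN_0$ as follows. It is $\Omega_{\cN_0}(\log\Delta)$ near $\Delta$, and it is the image of $\nu^*\Omega_{\oQ}\to\Omega_{\cN_0}$ elsewhere.

\begin{thm}\label{t:negative}
Every subsheaf of $\cF$ has degree at most zero. In particular,
\[
\deg(K_{\cN_0}+\Delta)\le\deg\Xi .
\]
If $\Xi=0$, then $\cN_0$ does not dominate any smooth projective variety of positive Kodaira dimension.
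\end{thm}

This falls short of the conjecture in two ways. First, we do not control $\Xi$; see Remark \ref{r:cusp}. Second, even when $\Xi=0$, the conclusion is weaker than unirationality.

\vspace{.4cm}
\noindent{\bf Structure of the paper.}
Section \ref{s:prelim} fixes conventions on liftings, CY pairs, and the compactification. Section \ref{s:lift} constructs the canonical lifting and proves Theorem \ref{t:family}. Section \ref{s:moduli} proves Theorems \ref{t:compact} and \ref{t:negative}.

\section{Preliminaries}\label{s:prelim}

\subsection{Liftings and splittings}\label{ss:conv}
Let $\wt C$ be a $\bZ/p^2$-algebra, not necessarily flat. Put $J=p\wt C$ and $C=\wt C/J$, so that $J^2=0$. If $\tilde c$ lifts $c\in C$, then $\tilde c^{\,p}$ depends only on $c$.

By the local criterion of flatness, a $\wt C$-algebra $\wt R$ is flat if and only if $\wt R/J\wt R$ is flat over $C$ and $J\otimes_C\wt R/J\wt R\to\wt R$ is injective. A map of flat $\wt C$-algebras is bijective, surjective, smooth, or \'etale as soon as its reduction modulo $J$ is.

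For a $C$-algebra $R$, set $R'=R\otimes_{C,F}C$ and $r'=r\otimes1$. The relative Frobenius is the $C$-algebra map $\varphi:R'\to R$ with $\varphi(r')=r^p$. A \emph{relative splitting} is an $R'$-linear map $\sigma:R\to R'$ with $\sigma(1)=1$. We also use the polynomial
\[
w(a,b)=\frac{(a+b)^p-a^p-b^p}{p}\in ab\,\bZ[a,b].
\]

\subsection{Calabi--Yau pairs}\label{ss:pairs}

\begin{defn}
A \emph{family of CY pairs} over a locally Noetherian scheme $S$ consists of a flat, locally projective morphism $f:X\to S$ and a closed subscheme $E\subset X$, flat over $S$, such that
\begin{enumerate}
\item the geometric fibers of $f$ are connected, reduced, and Cohen--Macaulay of dimension $n$, and
\item the ideal sheaf $I$ of $E$ is isomorphic to $\omega_{X/S}$ locally on $S$.
\end{enumerate}
\end{defn}

For such a family we have $f_*\cO_X=\cO_S$ and $\mathcal{E}nd(\omega_{X/S})=\cO_X$, and the trace $R^nf_*\omega_{X/S}\to\cO_S$ is an isomorphism. Relative duality \cite{Kle80} gives
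\begin{equation}\label{e:duality}
\Hom(\cG,\omega_{X/S})=\Hom(R^nf_*\cG,\cO_S)
\end{equation}
for every coherent sheaf $\cG$, compatibly with base change. The \emph{Hodge line bundle} is
\[
\lambda:=f_*\mathcal{H}om(I,\omega_{X/S})=(R^nf_*I)^\vee .
\]

Suppose that $S$ is an $\bF_p$-scheme. The relative Frobenius $F:X\to X'$ gives a map $I'\to F_*I$, and hence a map $\lambda^{-p}\to\lambda^{-1}$. The corresponding section of $\lambda^{p-1}$ is the \emph{Hasse invariant}. Its formation commutes with base change. The family is \emph{ordinary} if the Hasse invariant vanishes nowhere.

\begin{lem}\label{l:open}
Let $X\to S$ be flat and projective, and let $E\subset X$ be flat over $S$. If the fiber over $s\in S$ is a CY pair with $H^1(X_s,\cO_{X_s})=0$, then $(X,E)$ is a family of CY pairs near $s$.
\end{lem}

\begin{proof}
Condition (1) is open. Since $X_s$ is Cohen--Macaulay, we have $R\mathcal{H}om(\omega_{X_s},\omega_{X_s})=\cO_{X_s}$. Thus $\Ext^1(I_s,\omega_{X_s})=H^1(X_s,\cO_{X_s})=0$. Both $I$ and $\omega_{X/S}$ are flat over $S$. By base change for $\Ext$, an isomorphism $I_s\to\omega_{X_s}$ therefore extends over a neighborhood of $s$. After shrinking, the extension is an isomorphism.
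\end{proof}

\subsection{The compactification}\label{ss:compact}
Let $\cT$ be the algebraic stack over $\bZ$ of triples $(X,E,\Theta)$ as in the introduction, where $E$ is a relative snc divisor. In characteristic zero, such an $X$ is rationally connected \cite{KX16}, so $H^i(X,\cO_X)=0$ for $i>0$. We also have $H^1(X,\Theta)=0$, because $\Theta-(K_X+E)$ is ample. Finally, snc anticanonical pairs are unobstructed \cite{KKP08}. Hence $\cQ_\bQ$ is smooth. It is of finite type by Matsusaka's theorem.

We use two results on stable pairs in characteristic zero; see \cite{Kol23} for the general theory.
\begin{enumerate}
\item[(a)] For $0<\varepsilon\ll1$, the closure of $\cQ_\bQ$ in the moduli space of stable pairs $(X,E+\varepsilon\Theta)$ is projective, and $K_X+E$ remains $\bQ$-linearly trivial on stable degenerations \cite{KX20}.
\item[(b)] In a projective family of slc pairs over a connected base, the numbers $h^i(X_s,\cO_{X_s})$ are constant. If one fiber is Cohen--Macaulay, then all are \cite{KK10}.
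\end{enumerate}

Consider a stable degeneration over a DVR with generic fiber in $\cQ_\bQ$. Then $K_X+E$ is linearly equivalent to a vertical $\bZ$-divisor. By (a), this divisor is a multiple of the special fiber. The multiple is an integer because that fiber is reduced. So $K_X+E\sim0$, and by (b) we have a family of CY pairs with $H^1(X_s,\cO_{X_s})=0$. By boundedness, there is a single integer $m>0$ such that $m\Theta$ is Cartier on all of these degenerations.

Let $\cP$ be the stack over $\bZ$ of triples $(X,E,D)$, where $X$ is flat and projective over the base, $E$ is a flat closed subscheme, and $D$ is an ample relative effective Cartier divisor. It is algebraic and locally of finite type. Define
\[
\mu:\cT\to\cP,\qquad (X,E,\Theta)\mapsto(X,E,m\Theta).
\]
Inside the reduced closure of $\mu(\cQ_\bQ)$, let $\oQ_\bQ$ be the locus where $(X,E)$ is a CY pair with $H^1(X,\cO_X)=0$ and $(X,E+\frac{\varepsilon}{m}D)$ is slc. This locus is open by Lemma \ref{l:open} and the openness of the slc condition. Its points are exactly the stable limits. Thus $\oQ_\bQ$ is a proper Deligne--Mumford stack, and its coarse space has the same normalization as the projective closure in (a).

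To spread out, choose a quasi-compact open substack $\cQ\subset\cT$ with generic fiber $\cQ_\bQ$, and a quasi-compact open substack $\cU\subset\cP$ such that $\oQ_\bQ$ is closed in $\cU_\bQ$. After inverting an integer $N$, the map $\mu$ sends $\cQ$ into $\cU$. We let $\oQ\subset\cU$ be its scheme-theoretic image. Enlarging $N$, we may assume the following.
\begin{itemize}
\item The stack $\oQ$ is Deligne--Mumford and flat over $\bZ[1/N]$. It carries a family of CY pairs with $H^1(X_s,\cO_{X_s})=0$.
\item The formation of the scheme-theoretic image commutes with base change to $\bZ/p^2$ for $p\nmid N$. This holds by generic freeness.
\item Each $\cN_{\bF_p}$ is the normalization of the reduced stack $\oQ_{\bF_p}$.
\end{itemize}
We will enlarge $N$ finitely many more times below.

\section{Canonical liftings}\label{s:lift}

In this section, we lift an arbitrary flat algebra with a relative splitting. We then show that ordinary CY pairs have canonical splittings.

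\subsection{Algebras}

\begin{prop}\label{p:algebra}
Let $R$ be a flat $C$-algebra with a relative splitting $\sigma$. There are a flat $\wt C$-algebra $\wt R$ with $\wt R/J\wt R=R'$ and a map $\tau:R\to\wt R$ lifting $r\mapsto r'$ such that
\begin{equation}\label{e:tau}
\tau(c)=\tilde c^{\,p},\qquad \tau(rs)=\tau(r)\tau(s),\qquad \tau(r+s)=\tau(r)+\tau(s)+p\,\sigma(w(r,s))
\end{equation}
for $c\in C$ and $r,s\in R$. The pair $(\wt R,\tau)$ is functorial in $(\wt C,R,\sigma)$.
\end{prop}

\begin{proof}
Write $R=P/\mathfrak{b}$, where $P=C[x_\alpha]$ is a polynomial ring, and let $\wt P=\wt C[x_\alpha]$. We identify $P'$ with $P$. Then $f'$ is obtained from $f$ by raising its coefficients to the $p$-th power, and $\varphi:P\to P$ is the injective map $x_\alpha\mapsto x_\alpha^p$. Since $R$ is flat, $\mathfrak{b}':=\mathfrak{b}\otimes_{C,F}C$ is an ideal of $P$, with quotient $R'$.
\medskip

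\emph{Step 1: We construct a retraction.}
Set $A=\wt P/J\mathfrak{b}'$ and $B=\wt P/J\mathfrak{b}$. These rings are square-zero extensions
\[
0\to J\otimes_CR'\to A\to P\to0,\qquad 0\to J\otimes_CR\to B\to P\to0 .
\]
The substitution $x_\alpha\mapsto x_\alpha^p$ defines a map $\wt\varphi:A\to B$. Let $B_0\subset B$ be the preimage of $\varphi(P)$. Every element of $B_0$ has the form $\wt\varphi(a)+j$ with $a\in A$ and $j\in J\otimes_CR$. Define
\[
\rho:B_0\to A,\qquad \rho(\wt\varphi(a)+j)=a+(1\otimes\sigma)(j).
\]
Suppose that $\wt\varphi(a)+j=0$. Then $a\in J\otimes_CR'$, as $\varphi$ is injective on $P$, and so $j=-(1\otimes\varphi)(a)$. Since $\sigma\varphi=\mathrm{id}$, we get $a+(1\otimes\sigma)(j)=0$. Hence $\rho$ is well defined. It is a $\wt C$-algebra map because $\sigma$ is $R'$-linear and $J^2=0$.
\medskip

\emph{Step 2: We define $\tau$ on $P$.}
For $f\in P$, choose a lift $\tilde f\in B$. The element $\tilde f^{\,p}$ is independent of this choice, and it lies in $B_0$ since $f^p=\varphi(f')$. Set
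\[
\tau(f):=\rho(\tilde f^{\,p})\in A .
\]
Then $\tau(f)$ lifts $f'$. The identities \eqref{e:tau} follow by applying $\rho$ to the corresponding identities for $p$-th powers. If $g\in\mathfrak{b}$, then $w(f,g)\in\mathfrak{b}$, and therefore
\begin{equation}\label{e:additive}
\tau(f+g)=\tau(f)+\tau(g).
\end{equation}

\emph{Step 3: We prove flatness.}
Let $\mathfrak{a}\subset A$ be the ideal generated by $\tau(\mathfrak{b})$, and set $\wt R=A/\mathfrak{a}$. By \eqref{e:additive}, $\tau$ descends to a map $R\to\wt R$. The image of $\mathfrak{a}$ in $P$ is $\mathfrak{b}'$. Hence $\wt R/J\wt R=R'$ and $J\mathfrak{a}=0$. In particular, $\mathfrak{a}$ is a $P$-module.

By \eqref{e:tau} and \eqref{e:additive}, the rule $g\otimes c\mapsto c\,\tau(g)$ defines a $C$-linear map $s:\mathfrak{b}'\to\mathfrak{a}$. It is $P$-linear, because $\tau(x_\alpha g)=x_\alpha\tau(g)$. Hence it is surjective. Its composition with $\mathfrak{a}\to\mathfrak{b}'$ is the identity, so $\mathfrak{a}\to\mathfrak{b}'$ is injective. This says that $\mathfrak{a}$ meets $J\otimes_CR'$ trivially. Thus $J\otimes_CR'\to\wt R$ is injective, and $\wt R$ is flat.
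\medskip

\emph{Step 4: We prove functoriality.}
Consider a morphism of triples $(\wt C,R,\sigma)$ together with a map of presentations sending variables to variables. The induced maps on $A$ and $B$ commute with $\rho$, so they give a map of the liftings that commutes with $\tau$. Such a map is unique, since $\tau(R)$ generates $\wt R$ over $\wt C$.

The presentation with one variable for each element of $R$ is functorial, and every other presentation maps to it. The induced map of flat liftings is the identity modulo $J$, hence an isomorphism. So $(\wt R,\tau)$ is functorial and independent of the presentation.
\end{proof}

\begin{rem}\label{r:functorial}
Functoriality and Section \ref{ss:conv} show that $\wt R$ commutes with base change in $\wt C$. If $R\to R_1$ is \'etale, then $R_1=R\otimes_{R'}R_1'$. So $\sigma$ extends to $R_1$, and $\wt R\to\wt R_1$ is \'etale. In particular, the construction commutes with localization and glues on schemes.
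\end{rem}

\begin{rem}
By \eqref{e:tau}, the rule $(r,s)\mapsto\tau(r)+p\sigma(s)$ is a ring map $W_2(R)\to\wt R$. When $\wt C=W_2(k)$ for a perfect field $k$, it is surjective with kernel $\{(0,s)\mid\sigma(s)=0\}$. In this case we recover the lifting of \cite{Zda18,AZ21}.
\end{rem}

\subsection{Splittings of CY pairs}
The next lemma is a relative form of the criterion of Mehta and Ramanathan \cite{MR85}.

\begin{lem}\label{l:split}
An ordinary family of CY pairs has a unique relative splitting $\sigma:F_*\cO_X\to\cO_{X'}$ with $\sigma(F_*I)\subset I'$. It commutes with base change.
\end{lem}

\begin{proof}
Since we prove uniqueness as well, we may work locally on $S$ and fix an isomorphism $I\cong\omega_{X/S}$. By \eqref{e:duality} on $X'$, the $\cO_S$-module $\Hom(F_*I,I')$ is free of rank one. Its generator $T$ induces an isomorphism on $n$-th direct images.

For a local section $g$ of $\cO_X$, the map $a\mapsto T(g\,\varphi(a))$ is an $\cO_{X'}$-linear endomorphism of $I'$. It is therefore multiplication by a unique function $\sigma_0(g)$. The resulting map $\sigma_0:F_*\cO_X\to\cO_{X'}$ is $\cO_{X'}$-linear. If $g\in I$, then $T(g\,\varphi(a))=aT(g)$, so $\sigma_0(g)=T(g)\in I'$.

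Passing to $n$-th direct images shows that $\sigma_0(1)\in\Gamma(\cO_S)$ is the Hasse invariant up to a unit. So it is invertible, and $\sigma=\sigma_0/\sigma_0(1)$ has the required properties.

Let $\sigma_1$ be another such splitting. Its restriction to $F_*I$ is $cT$ for some $c\in\Gamma(\cO_S)$. For $a\in I'$, we have $a\sigma_1(g)=\sigma_1(g\,\varphi(a))=ca\sigma_0(g)$. Hence $\sigma_1=c\sigma_0$, and evaluating at $1$ gives $\sigma_1=\sigma$. Uniqueness implies compatibility with base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:family}]
The splitting of Lemma \ref{l:split} induces a relative splitting of the flat $S$-scheme $E$. Apply Proposition \ref{p:algebra} and Remark \ref{r:functorial} to $X$ and to $E$. This gives flat liftings $\wt X$ and $\wt E$ and a morphism $\wt E\to\wt X$. The morphism is a closed immersion, because it is one modulo $p$. Statement (1) follows from Remark \ref{r:functorial} and the uniqueness of $\sigma$.

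For (2), apply the multiplicative map $\tau$ to transition functions and to local equations. If $g$ defines a relative effective Cartier divisor, then $\tau(g)$ is a nonzerodivisor on every fiber. So it also defines a relative effective Cartier divisor.

For (3), compose the given map $M\to\Gamma(\cO_V)$ with $\tau$. By \eqref{e:tau}, the composition is multiplicative and restricts to $\beta^p$ on $N$. It therefore defines a morphism
\[
\wt V\to\wt S\times_{\beta^p,\bZ[N]}\Spec\bZ[M]
\]
of flat $\wt S$-schemes. Modulo $p$, this is the Frobenius twist of the given smooth morphism. Hence it is smooth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stack}]
Send a family over $\wt S$ to the canonical lifting of its reduction, with the line bundle or divisor given by Theorem \ref{t:family}(2). By Lemma \ref{l:open}, the result is again a family of CY pairs. Its fibers are Frobenius twists of the original ones, so it lies in the same stack. By Theorem \ref{t:family}(1), this defines a morphism of stacks. On $\bF_p$-schemes it is pullback by Frobenius.
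\end{proof}

\begin{exa}
Let $R=C[x_1,\dots,x_n]$. Let $\sigma$ send $x^{pa}$ to $x^a$ and all other monomials to zero, and let $U_p$ be the operator on $\wt C[x_1,\dots,x_n]$ given by the same rule. In the proof of Proposition \ref{p:algebra}, the map $\rho$ is the restriction of $U_p$. Hence $\tau(f)=U_p(\tilde f^{\,p})$. For the pair $(\mathbb{P}^1,0+\infty)$ with a divisor of degree two, the Frobenius lifting is
\[
a+bx+cx^2\longmapsto a^p+\Big(\sum_{0\le 2i\le p}\frac{p!}{i!\,i!\,(p-2i)!}\,a^ib^{p-2i}c^i\Big)x+c^px^2 .
\]
It raises the boundary equations $a$ and $c$ to the $p$-th power, but it is not monomial in $b$.
\end{exa}

\section{Pairs with maximal boundary}\label{s:moduli}

We now apply the canonical lifting to the stack $\oQ$ of Section \ref{ss:compact}.

\subsection{Ordinarity}
We need two facts about the residue of the volume form at a $0$-stratum. The first is standard; compare \cite{MR85}.

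\begin{lem}\label{l:hasse}
Let $(X,E)$ be a CY pair over a perfect field of characteristic $p$, with $X$ smooth and $E$ snc. If $\Omega\in H^0(X,\omega_X(E))$ has residue $1$ at a $0$-stratum, then the Hasse invariant is $\Omega^{p-1}$.
\end{lem}

\begin{proof}
Frobenius on $H^n(X,\cO_X(-E))$ is Serre dual to the Cartier operator on the line $H^0(X,\omega_X(E))$. In formal coordinates at the $0$-stratum, this operator is
\[
\sum_a c_ax^a\,\frac{dx_1\cdots dx_n}{x_1\cdots x_n}\longmapsto\sum_a c_{pa}^{1/p}x^a\,\frac{dx_1\cdots dx_n}{x_1\cdots x_n}.
\]
It preserves the condition $c_0=1$, so it fixes $\Omega$.
\end{proof}

\begin{lem}\label{l:residue}
Let $(X,E)\to B$ be a family of slc CY pairs over a smooth pointed complex curve $0\in B$. Assume that over $B\setminus0$ the fibers are smooth with snc boundary, and that we are given a section consisting of $0$-strata, with ordered branches. If $\Omega$ generates $\lambda$ at $0$, then its residue along the section is a unit at $0$.
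\end{lem}

\begin{proof}
By inversion of adjunction, $(X,E+X_0)$ is lc. Choose a dlt modification $(Y,G)$ that is an isomorphism over $B\setminus0$. Then $\lfloor G\rfloor$ contains every component of $Y_0$. If $t$ is a coordinate at $0$, the form $\Omega\wedge dt/t$ generates $\omega_Y(G)$ near $Y_0$.

The closure $Z\subset Y$ of the section is a stratum of $\lfloor G\rfloor$, and $Z\cong B$. By dlt adjunction \cite[Section 4.2]{Kol13}, for sufficiently divisible $r$ the Poincar\'e residue is an isomorphism
\[
\cO_Y(r(K_Y+G))|_Z\cong\cO_Z(r(K_Z+\mathrm{Diff})).
\]
The point $Z\cap Y_0$ is an intersection of strata, and hence an lc center. So its coefficient in $\mathrm{Diff}$ is $1$. Thus $(\Res(\Omega)\,dt/t)^r$ generates $\omega_B(0)^{\otimes r}$ at $0$, which means that $\Res(\Omega)$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compact}(1)]
Take an \'etale atlas of $\oQ_\bQ$ of finite type. Normalize its components in finite field extensions over which a $0$-stratum and its branches are rational. This gives a normal scheme $S$ with a surjection $S\to\oQ_\bQ$.

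Let $\Omega$ be the rational section of $\lambda$ on $S$ with residue $1$. Apply Lemma \ref{l:residue} to a general curve transverse to a given prime divisor of $S_\bC$. It shows that $\Omega$ has no zero or pole along that divisor. Since $S$ is normal, $\Omega$ trivializes $\lambda$.

Now spread out $S$ and $\Omega$. For $p\gg0$, the scheme $S_{\bF_p}$ is reduced and surjects onto $\oQ_{\bF_p}$. Moreover, $\Omega$ trivializes $\lambda$ on it, and Lemma \ref{l:hasse} applies on a dense open subset. So the Hasse invariant equals $\Omega^{p-1}$ on all of $S_{\bF_p}$, and it vanishes nowhere.
\end{proof}

\subsection{The Frobenius lifting}
A subscript $2$ will denote base change to $\bZ/p^2$.

\begin{proof}[Proof of Theorem \ref{t:compact}(2)]
By part (1) and Theorem \ref{t:family}, canonical liftings define a morphism $\Phi:\oQ_2\to\cP_2$ that reduces to Frobenius. Frobenius fixes every point of the underlying topological space, so $\Phi$ factors through the open substack $\cU_2$. It remains to show that $\Phi$ factors through the closed substack $\oQ_2\subset\cU_2$.

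Consider a family $(X,E,\Theta)$ in $\cQ_2$. The canonical lifting of its reduction is smooth over the base. If $E$ has local equation $x_1\cdots x_r$, then $\wt E$ is contained in the divisor $\tau(x_1)\cdots\tau(x_r)=0$. The two are equal, since both are flat liftings of $E'$. Hence $\wt E$ is a relative snc divisor with a $0$-stratum. It is anticanonical by Lemma \ref{l:open}.

Canonical liftings therefore define a morphism $\Psi:\cQ_2\to\cT_2$. As before, it factors through the open substack $\cQ_2$. Theorem \ref{t:family}(2) gives $\wt{m\Theta}=m\wt\Theta$, and so $\Phi\circ\mu=\mu\circ\Psi$.

Thus $\mu:\cQ_2\to\oQ_2$ factors through the closed substack $\Phi^{-1}(\oQ_2)$. Since $\oQ_2$ is the scheme-theoretic image of $\cQ_2$, we conclude that $\Phi^{-1}(\oQ_2)=\oQ_2$.
\end{proof}

\subsection{The normalization}\label{ss:normalization}
Let $S\to\oQ$ be an affine \'etale chart, and let $T\to S$ be its normalization. By \'etaleness, $\Phi$ induces a lifting of Frobenius on $S_2$, and hence on a dense open subset of $T_2$. For a function $g$, we write
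\[
\Phi^*g=g^p+p\,\delta(g).
\]
Here $\delta(g)$ is a rational function on $T_{\bF_p}$. It comes from a regular function on $S_{\bF_p}$ whenever $g\in\cO_S$.

Let $\Gamma\subset T_\bQ$ be a prime divisor with local equation $t$. The map from $\Gamma$ to its image in $S_\bQ$ is generically \'etale. So we can choose $w_2,\dots,w_d\in\cO_S$ such that $t,w_2,\dots,w_d$ are \'etale coordinates on $T$ near the generic point of $\Gamma$. For $p\gg0$, they remain coordinates at the generic points of $\Gamma_{\bF_p}$. We only use this for the finitely many $\Gamma$ lying over $\Delta$ or over the ramification locus of $\nu$.

\begin{proof}[Proof of Theorem \ref{t:compact}(3)]
Suppose that $\Gamma$ lies over $\Delta$. The fiber over the generic point of $\Gamma$ has a node in codimension one, and the generic fiber over $T$ is smooth. Hence, at a general point of the nodal locus, the family is \'etale locally smooth over
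\[
xy=t^k
\]
for some $k\ge1$. For $p\gg0$, this description persists over the generic points of $\Gamma_{\bF_p}$, and $p\nmid k$.

Let $\wt O$ be the local ring of $T_2$ at one of these points, so that $O=\wt O/p$ is a DVR. The functions $\delta(w_i)$ lie in $O$. It suffices to prove that
\begin{equation}\label{e:goal}
\delta(t)\in t^pO .
\end{equation}
Indeed, $\Phi$ is then regular on $\wt O$, because it is regular on a system of \'etale coordinates. Also $\Phi^*t$ is then a unit multiple of $t^p$.
\medskip

\emph{Step 1: We describe the liftings of the node.}
Let $V$ be an affine \'etale neighborhood of the node in $X_O$ that is smooth over $xy=t^k$. Its twist $V'$ is smooth over $xy=t^{kp}$. The isomorphism classes of flat liftings of $V'$ to $\wt O$ form a torsor under
\[
T^1=\Ext^1(\Omega_{V'/O},\cO_{V'})=\Gamma(\cO_{V'})/(x,y).
\]
This module is faithfully flat over $O/t^{kp}$. We take the lifting $xy=t^{kp}$ as the origin. The lifting $xy=t^{kp}+pe$ then has class $e$.

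Every morphism $\Spec\wt O\to S$ lifting the composition of $\Spec O\to S$ with Frobenius gives a lifting of $V'$ by pullback. Two such morphisms differ by a derivation $D:\cO_S\to F_*O$. Their classes differ by the Kodaira--Spencer class $\kappa(D)\in T^1$, and $\kappa(uD)=u\,\kappa(D)$ for $u\in O$.
\medskip

\emph{Step 2: We compare $\Phi$ with regular liftings of Frobenius.}
For $u\in O$, let $\psi_u$ be the lifting of Frobenius to $\wt O$ given by
\[
\psi_u^*t=t^p+pu,\qquad\psi_u^*w_i=\Phi^*w_i .
\]
As morphisms to $S$, the maps $\psi_u$ and $\psi_0$ differ by the derivation $D_u(g)=u\,(\partial_tg)^p$. Pulling back by $\psi_u$ gives the equation $xy=(t^p+pu)^k$. Therefore $\psi_0$ has class zero, and
\begin{equation}\label{e:KS}
\kappa(D_u)=k\,t^{(k-1)p}u .
\end{equation}

The map $\Phi$ also defines a morphism $\Spec\wt O\to S$. Let $D$ be its difference from $\psi_0$. After inverting $t$, the two maps agree on the $w_i$ and differ by $p\,\delta(t)$ on $t$. Thus $D(g)=\delta(t)(\partial_tg)^p$.

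The pullback of the family by $\Phi$ is the canonical lifting. By Theorem \ref{t:family}(3), the induced lifting of $V'$ is smooth over $xy=t^{kp}$. Hence $\kappa(D)=0$.
\medskip

\emph{Step 3: We prove \eqref{e:goal}.}
Let $j\ge0$ be minimal such that $u:=t^j\delta(t)$ lies in $O$. Then $D_u=t^jD$, so $\kappa(D_u)=0$. By \eqref{e:KS} and faithful flatness, $u\in t^pO$. If $j>0$, this contradicts the minimality of $j$. So $j=0$, and \eqref{e:goal} holds.
\end{proof}

\begin{rem}\label{r:cusp}
A lifting of Frobenius need not extend to the normalization. For odd $p$, the substitution $t\mapsto t^p+\frac p2t^{-p}$ sends $t^2$ to $t^{2p}+p$ and $t^3$ to $t^{3p}+\frac{3p}{2}t^p$. It therefore preserves $(\bZ/p^2)[t^2,t^3]$, but it does not preserve $(\bZ/p^2)[t]$. The node excludes this behavior along $\Delta$. We do not know how to exclude it along $\Xi$.
\end{rem}

\subsection{Differential forms}
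We finish with Theorem \ref{t:negative}. The argument uses the divided differential of Frobenius, as in \cite{MS87,AWZ21}.

\begin{proof}[Proof of Theorem \ref{t:negative}]
Choose a smooth open substack $\cN^\circ\subset\cN_\bQ$, with complement of codimension at least two, on which $\Delta$ is smooth and $\cF$ is defined and locally free. In the coordinates of Section \ref{ss:normalization}, $\cF$ is generated by $dt/t$ and the $dw_i$ along $\Delta$. Along a component of $\Xi$ of multiplicity $e$, it is generated by $t^edt$ and the $dw_i$. Hence
\[
\det\cF=\cO(K_{\cN}+\Delta-\Xi).
\]

Spread these objects out and take $p\gg0$. At the generic points of $\cN_{\bF_p}$, there is a map
\[
\xi=\tfrac1p\,d\Phi:F^*\Omega\to\Omega,\qquad\xi(F^*dg)=g^{p-1}dg+d\delta(g).
\]
For coordinates $g_1,\dots,g_d$, the Cartier operator sends $\xi(F^*dg_1)\wedge\dots\wedge\xi(F^*dg_d)$ to $dg_1\wedge\dots\wedge dg_d$. So $\xi$ is generically an isomorphism.

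We claim that $\xi$ maps $F^*\cF$ into $\cF$. It is enough to check this in codimension one. Away from $\Delta$, the sheaf $\cF$ is generated by the forms $dg$ with $g\in\cO_S$, and for such $g$ the function $\delta(g)$ is regular on $S_{\bF_p}$. Along $\Delta$, the same observation handles the $dw_i$, while
\[
\xi(F^*(dt/t))=dt/t+d(\delta(t)/t^p)
\]
lies in $\cF$ by \eqref{e:goal}. This proves the claim.

Suppose that a subsheaf $\cG\subset\cF$ on $\cN_0$ has positive degree. Then $\cG$ has positive degree on the preimage of a general complete intersection curve for a multiple of $H$, and this preimage lies in $\cN^\circ_\bC$. Spread out $\cG$ and the covering family of these curves over a finitely generated subring of $\bC$. Reduce at a general closed point of large residue characteristic $p$.

On a general member $B$ of the reduced family, $\cG|_B$ is a subsheaf of $\cF|_B$ of positive degree, and $\xi|_B$ is injective. Iterating $\xi$ embeds $(F^r)^*\cG|_B$ into $\cF|_B$ for every $r$. The degrees $p^r\deg(\cG|_B)$ are unbounded. This is impossible for subsheaves of a fixed vector bundle on a proper curve. So every subsheaf of $\cF$ has degree at most zero. Taking $\cG=\cF$ gives the stated inequality.

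Finally, suppose that $\Xi=0$, so that $\Omega_{\cN_0}\subset\cF$. Let $h:\cN_0\dashrightarrow Z$ be a dominant map to a smooth projective variety. Outside codimension two, $h^*\Omega_Z$ is a subsheaf of $\cF$, and so $\deg h^*K_Z\le0$. If $Z$ had positive Kodaira dimension, then a multiple of $h^*K_Z$ would have two linearly independent sections, and hence positive degree. This is a contradiction.
\end{proof}

\end{document}
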